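\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb}
\usepackage{hyperref}

\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Pp}{\mathcal{P}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\nN}{\mathbb{N}}
\newcommand{\zZ}{\mathbb{Z}}
\newcommand{\sS}{\mathbb{S}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Alg}{\mathsf{Alg}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Ai}{\mathrm{A}_\infty}
\newcommand{\cAs}{\mathrm{cAs}}
\newcommand{\cAi}{\mathrm{cA}_\infty}
\newcommand{\cAsa}{\mathrm{cAs}^{\text{!`}}}
\newcommand{\gen}[1]{\langle #1 \rangle}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

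\title{A short proof of rectification for curved algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bellier-Mill\`es and Drummond-Cole proved that, in the complete filtered setting, curved associative algebras and curved $\Ai$-algebras form Quillen equivalent model categories.

We give a short proof of this theorem. The model structures come directly from a path object. To compare them, we use the fact that attaching a cell to a quasi-free curved algebra adjoins two free generators and no relation. We need no cooperads, no curved Koszul duality and no model structure on an underlying category.

The argument applies to every graded quasi-isomorphism of curved operads. For non-symmetric operads it works over a field of any characteristic.
\end{abstract}

\maketitle

\section*{Introduction}

\subsection*{Motivation}

A differential graded $\Ai$-algebra can be replaced, up to quasi-isomorphism, by a strictly associative one. In the presence of curvature even the statement needs care, because $d^2 \neq 0$ and there is no homology. Bellier-Mill\`es and Drummond-Cole \cite{BMDC} work with complete filtered algebras whose curvature lies in filtration degree $1$. The associated graded is then a chain complex, and its homology defines the weak equivalences. Our goal is a short and self-contained proof of their rectification theorem, together with the two general results on which it rests.

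\begin{mainthm}
Let $k$ be a field, of characteristic $0$ whenever symmetric operads are considered.
\begin{enumerate}
\item The algebras over a curved operad form a combinatorial model category. Its weak equivalences are the graded quasi-isomorphisms and its fibrations are the strict surjections.
\item A graded quasi-isomorphism of curved operads induces a Quillen equivalence between the categories of algebras.
\item The map of non-symmetric curved operads $\cAi \to \cAs$ is a graded quasi-isomorphism. Hence curved $\Ai$-algebras and curved associative algebras are Quillen equivalent.
\end{enumerate}
\end{mainthm}

These statements are found in \cite[Section 6 and Appendix C]{BMDC}, where the model structures are built in characteristic $0$. Apart from the extension to other characteristics, what we contribute is the proof.

\subsection*{Approach and antecedents}

In \cite{BMDC}, part (1) is obtained by transferring a model structure on gr-dg modules, which requires an analysis of coproducts of algebras. Part (2) is reduced to a theorem of Hinich by passing the associated graded functor through the quotient that defines base change. Part (3) comes from a Koszul duality theory for curved operads, built on altipotent cooperads and a Poincar\'e--Birkhoff--Witt theorem. This is the only earlier proof that we know of; the sequel \cite{BMY} relies on it for base change.

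We replace these steps by three observations.
\begin{enumerate}
\item Tensoring with cochains on an interval leaves $d^2$ unchanged. This gives a path object, and the model structure follows without computing any colimit.
\item A cell complex is free on its generators once $d$ is forgotten. Base change only changes the coefficients of such an algebra, so no quotient has to be understood.
\item The operad $\cAi$ can be written down in one line, and its associated graded is a direct sum of components of the ordinary operad $\Ai$.
\end{enumerate}

The individual tools are known. The path object argument is Quillen's \cite[II.4]{Quillen}. It was applied to operads in \cite{BM}, and to algebras over complete \emph{uncurved} operads by Calaque, Campos and Nuiten \cite[Section 2.2]{CCN}. Our generating cofibrations are those of \cite{BMDC}, which are modelled on \cite{CESLW}. A description of cofibrant algebras by pairs of generators also appears in \cite[Appendix C]{BMDC}; we prove what we need of it from a universal property and make it the basis of the comparison. Filtering a cell algebra in order to compare two operads is Hinich's method \cite[Section 4.7]{Hinich}. The quasi-isomorphism $\Ai \to \As$ goes back to Stasheff \cite{Stasheff}, and we include a proof by the usual bar complex argument. The duality between curvature and units, which appears in Remark \ref{rem: cobar}, is discussed in \cite{HM, LS, BMDC}.

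\subsection*{Outline of the contents}

Section \ref{sec: framework} fixes the definitions. Sections \ref{sec: model}, \ref{sec: base change} and \ref{sec: associative} prove the three parts of the theorem in order. We quote two general results: the recognition theorem for model categories, and the local presentability of limit theories, which is treated in Appendix \ref{app: limit}. No result of \cite{BMDC} is used. We do not revisit the other topics of that article, such as Koszul duality for general curved operads or the properness and monoidality of gr-dg modules.

\subsection*{Conventions}

Vector spaces over $k$ are $\zZ$-graded, with homological grading, and $\pm$ denotes the Koszul sign. Operads may have operations of arity $0$. They are either symmetric, in which case $k$ has characteristic $0$, or non-symmetric, in which case $k$ is arbitrary and $\sS_n$ should be read as the trivial group. In both cases, taking $\sS_n$-coinvariants is exact. All morphisms are strict. Our operadic notation follows \cite{LV}.

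\section{The filtered framework}
\label{sec: framework}

In this section we recall the objects of \cite{BMDC} in elementary terms.

\subsection{Complete modules}

A \emph{complete module} is a graded vector space with a filtration $M = F_0M \supset F_1M \supset \cdots$ such that $M \to \lim_q M/F_qM$ is bijective in each degree. Maps are required to preserve filtrations. We write $\Gr M = \bigoplus_q F_qM/F_{q+1}M$. Completing a filtered vector space does not change its associated graded.

A \emph{gr-dg module} is a complete module with a map $d$ of degree $-1$ such that $d^2F_qM \subset F_{q+1}M$ for all $q$. Then $\Gr M$ is a chain complex. A map $p$ of gr-dg modules is a \emph{graded quasi-isomorphism} if $\Gr p$ is a quasi-isomorphism. A map $p : M \to N$ is a \emph{strict surjection} if $p(F_qM) = F_qN$ for all $q$.

\begin{lemma}
\label{lem: surjection}
A map $p : M \to N$ of complete modules is a strict surjection if and only if $\Gr p$ is surjective.
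\end{lemma}

\begin{proof}
Suppose that $\Gr p$ is surjective and let $y \in F_qN$. Choose successively $x_r \in F_rM$, for $r \geq q$, with $y - p(x_q + \dots + x_r) \in F_{r+1}N$. Then $\sum_r x_r \in F_qM$ is a preimage of $y$. The converse is clear.
\end{proof}

\subsection{Curved operads and their algebras}

A \emph{complete operad} is a graded operad whose components are complete modules, with $F_p \circ_i F_q \subset F_{p+q}$ and with filtered actions of the symmetric groups.

\begin{defi}
A \emph{curved operad} is a complete operad $\Oo$ with a filtered derivation $\partial$ of degree $-1$ and an element $\theta \in F_1\Oo(1)$ of degree $-2$ such that
\[
\partial\theta = 0
\qquad\text{and}\qquad
\partial^2\mu = [\theta, \mu] := \theta \circ_1 \mu - \sum_i \mu \circ_i \theta .
\]
Morphisms preserve $\partial$ and $\theta$. A morphism is a graded quasi-isomorphism if it is one in each arity.
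\end{defi}

\begin{defi}
An \emph{$\Oo$-prealgebra} is a complete module $A$ with an action of the graded operad $\Oo$ and a filtered map $d$ of degree $-1$, subject to two conditions. First, $\mu(a_1, \dots, a_n) \in F_{p+q_1+\dots+q_n}A$ whenever $\mu \in F_p\Oo(n)$ and $a_i \in F_{q_i}A$. Second, the Leibniz rule holds:
\[
d\big(\mu(a_1, \dots, a_n)\big) = (\partial\mu)(a_1, \dots, a_n) + \sum_i \pm\, \mu(a_1, \dots, da_i, \dots, a_n).
\]
It is an \emph{$\Oo$-algebra} if moreover $d^2a = \theta(a)$ for all $a \in A$. We write $\Alg(\Oo)$ for the category of $\Oo$-algebras.
\end{defi}

An $\Oo$-algebra is thus a gr-dg module $A$ with a morphism of curved operads $\Oo \to \End_A$, where $\End_A$ has curvature $d^2$. In any prealgebra we have $d(\theta(a)) = \theta(da)$, because $\partial\theta = 0$.

\begin{lemma}
\label{lem: presentable}
The category $\Alg(\Oo)$ is locally presentable, and its limits are computed on underlying filtered vector spaces. Moreover, algebras can be defined by generators and relations. That is, given homogeneous variables and relations of the form $t = t'$ or $t \in F_q$ between expressions in them, there is an algebra whose morphisms to any $A$ are the solutions of these relations in $A$.
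\end{lemma}

The proof is in Appendix \ref{app: limit}.

\section{Model category structure}
\label{sec: model}

In this section we construct the model structure on $\Alg(\Oo)$. For a set of maps $I$, we write $I$-inj for the maps with the right lifting property with respect to $I$, and $I$-cof for the maps with the left lifting property with respect to $I$-inj. We use the following case of \cite[Theorem 2.1.19 and Proposition 2.1.18]{Hovey}.

\begin{thm}
\label{thm: recognition}
In a locally presentable category, let $W$ be a class of maps which contains the identities, is closed under retracts and satisfies two-out-of-three. Let $I$ and $J$ be sets of maps such that
\[
I\text{-}\mathrm{inj} = W \cap J\text{-}\mathrm{inj}
\qquad\text{and}\qquad
J\text{-}\mathrm{cof} \subset W.
\]
Then there is a model structure with weak equivalences $W$, generating cofibrations $I$ and generating acyclic cofibrations $J$. Every cofibrant object is a retract of an \emph{$I$-cell complex}, that is, of an object obtained from the initial one by a transfinite composition of pushouts of maps in $I$.
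\end{thm}

\subsection{Generating cofibrations}

For $q \in \nN$ and $n \in \zZ$, Lemma \ref{lem: presentable} provides algebras
\begin{align*}
D_{q,n} &= \gen{\, x \mid x \in F_q \,}, \\
S_{q,n} &= \gen{\, z \mid z \in F_q,\ dz \in F_{q+1} \,}, \\
C_{q,n} &= \gen{\, z, \xi \mid z, \xi \in F_q,\ dz \in F_{q+1},\ z - d\xi \in F_{q+1} \,},
\end{align*}
where $x$ and $z$ have degree $n$ and $\xi$ has degree $n+1$. Let $I$ be the set of the maps $S_{q,n} \to C_{q,n}$, and let $J$ be the set of the maps from the initial algebra to the $D_{q,n}$. By definition, $J$-inj is the class of strict surjections.

\begin{lemma}
\label{lem: I-inj}
A morphism $p : A \to B$ is in $I$-inj if and only if it is a strict surjection and a graded quasi-isomorphism.
\end{lemma}

\begin{proof}
A chain map $g : M \to N$ is a surjective quasi-isomorphism if and only if it has the following property:
\begin{itemize}
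\item[$(*)$] if $dz = 0$ and $gz = dt$, then there is $\xi$ with $d\xi = z$ and $g\xi = t$.
\end{itemize}
Indeed, assume $(*)$. Taking $z = 0$ shows that $g$ is surjective on cycles. For any $t$ we can then lift $dt$ to a cycle $z$, so $g$ is surjective. Taking $t = 0$ shows that $\ker g$ is acyclic. Conversely, lift $t$ arbitrarily and correct the lift in the acyclic kernel.

Now $p \in I$-inj says the following. Given $z \in F_qA$ and $t \in F_qB$ with $dz \in F_{q+1}A$ and $pz - dt \in F_{q+1}B$, there is $\xi \in F_qA$ with $z - d\xi \in F_{q+1}A$ and $p\xi = t$. This implies $(*)$ for $\Gr p$, and Lemma \ref{lem: surjection} gives one direction.

For the other, $(*)$ for $\Gr p$ yields $\xi$ as required, except that we only know $t - p\xi \in F_{q+1}B$. Since $p$ is a strict surjection, we can remove this error by adding to $\xi$ an element of $F_{q+1}A$.
\end{proof}

\subsection{Path objects}
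\label{subsec: path}

Let $\Omega$ be the unital dg algebra $k[t, dt]$ of polynomial forms on the interval in the symmetric case. In the non-symmetric case, let it be the algebra of normalized cochains on the $1$-simplex. In both cases the unit $k \to \Omega$ is a quasi-isomorphism, and evaluation at the endpoints is a surjective map of dg algebras $\Omega \to k \times k$.

For an algebra $B$, let $PB$ be the completion of $B \otimes \Omega$ for the filtration $F_qB \otimes \Omega$. We set $d = d_B \otimes 1 + 1 \otimes d_\Omega$ and
\[
\mu(a_1 \otimes \omega_1, \dots, a_n \otimes \omega_n) = \pm\, \mu(a_1, \dots, a_n) \otimes \omega_1 \cdots \omega_n .
\]
Commutativity of $\Omega$ is needed only for equivariance. Since $d^2 = d_B^2 \otimes 1 = \theta$, this is an $\Oo$-algebra. We obtain morphisms
\[
B \xrightarrow{\ c\ } PB \xrightarrow{(e_0, e_1)} B \times B, \qquad e_0c = e_1c = \id .
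\]
As $\Gr PB = \Gr B \otimes \Omega$, the map $c$ is a graded quasi-isomorphism and $(e_0, e_1)$ is a strict surjection.

\begin{thm}
\label{thm: model}
The category $\Alg(\Oo)$ has a combinatorial model structure generated by $I$ and $J$. Its weak equivalences are the graded quasi-isomorphisms and its fibrations are the strict surjections.
\end{thm}

\begin{proof}
By Theorem \ref{thm: recognition} and Lemmas \ref{lem: presentable} and \ref{lem: I-inj}, it remains to show that any $j : A \to B$ in $J$-cof is a graded quasi-isomorphism. Lifting against the strict surjection $A \to 0$ gives $r : B \to A$ with $rj = \id$. The maps $cj : A \to PB$ and $(\id, jr) : B \to B \times B$ then form a lifting problem of $j$ against $(e_0, e_1)$. A solution $H : B \to PB$ satisfies $e_0H = \id$ and $e_1H = jr$.

On the homology of the associated graded, both $e_0$ and $e_1$ induce the inverse of $c$. Hence $jr$ induces the identity, and $j$ induces an isomorphism.
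\end{proof}

\begin{remark}
The same proof gives the model structures of \cite{BMDC} on gr-dg modules and on curved operads. Gr-dg modules are the algebras over the curved operad $k[\vartheta]$, concentrated in arity $1$, with $\partial = 0$ and curvature $\vartheta$. For curved operads, Lemma \ref{lem: presentable} still holds (see Appendix \ref{app: limit}). One takes a copy of $I$ and $J$ in each arity, and the path object of $\Pp$ is the completion of $\Pp \otimes \Omega$, with curvature $\theta \otimes 1$ and $\Omega = k[t, dt]$ in characteristic $0$.
\end{remark}

\section{Base change}
\label{sec: base change}

In this section we describe the $I$-cell complexes, and we use this description to compare the algebras over two curved operads.

\subsection{Quasi-free algebras}

Let $X$ be a set in which each element $x$ has a degree and a \emph{weight} $w(x) \in \nN$. Let $V$ be the vector space with basis $X$, filtered by weight. We denote by $\Oo\gen{X}$ the completion of $\bigoplus_{n \geq 0} \Oo(n) \otimes_{\sS_n} V^{\otimes n}$.

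Forgetting $d$, this is a free object: a degree-preserving assignment $x \mapsto g(x) \in F_{w(x)}B$, with $B$ a prealgebra, extends uniquely to a filtered map $g : \Oo\gen{X} \to B$ commuting with the operations. Since coinvariants are exact,
\begin{equation}
\label{eq: Gr free}
\Gr \Oo\gen{X} = \bigoplus_{n \geq 0} \Gr\Oo(n) \otimes_{\sS_n} V^{\otimes n}.
\end{equation}
In particular, every element of $\Gr \Oo\gen{X}$ is a \emph{finite} sum of monomials $\mu(x_1, \dots, x_n)$ with $\mu \in \Gr\Oo(n)$ and $x_i \in X$.

Any choice of elements $dx \in F_{w(x)}\Oo\gen{X}$ of degree $|x| - 1$ extends uniquely, by the Leibniz rule and continuity, to a prealgebra structure $(\Oo\gen{X}, d)$.

\begin{lemma}
\label{lem: generators}
\leavevmode
\begin{enumerate}
\item[(a)] The prealgebra $(\Oo\gen{X}, d)$ is an algebra if $d^2x = \theta(x)$ for all $x \in X$.
\item[(b)] A map $g : \Oo\gen{X} \to B$ as above commutes with $d$ if $g(dx) = dg(x)$ for all $x \in X$.
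\end{enumerate}
\end{lemma}

\begin{proof}
Put $E = d^2 - \theta$. The Leibniz rule and $\partial^2 = [\theta, -]$ give
\[
E\big(\mu(a_1, \dots, a_n)\big) = \sum_i \mu(a_1, \dots, Ea_i, \dots, a_n).
\]
So $E$ vanishes on all monomials if it vanishes on $X$, and then everywhere by continuity. For (b), apply the same reasoning to $gd - dg$.
\end{proof}

\subsection{Cell attachments}

\begin{defi}
An algebra $(\Oo\gen{X}, d)$ is \emph{triangular} if there is a function $h : X \to \nN$ with the following property. Call $h(x_1) + \dots + h(x_n)$ the \emph{height} of a monomial $\mu(x_1, \dots, x_n)$. Then, in the complex \eqref{eq: Gr free}, the differential of each $x \in X$ is a sum of monomials of height less than $h(x)$.
\end{defi}

\begin{prop}
\label{prop: cells}
Every $I$-cell complex is isomorphic to a triangular algebra.
\end{prop}

\begin{proof}
We use transfinite induction, each step enlarging $X$ and keeping the values of $d$ and $h$ already chosen. The initial algebra is the case $X = \varnothing$.

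Let $A = (\Oo\gen{X}, d)$ be triangular. A map $S_{q,n} \to A$ is an element $z \in F_qA$ of degree $n$ with $dz \in F_{q+1}A$. Adjoin to $X$ a generator $\xi$ of degree $n+1$ and weight $q$, and a generator $\zeta$ of degree $n$ and weight $q+1$. Set
\begin{equation}
\label{eq: cell}
d\xi = z - \zeta, \qquad d\zeta = dz - \theta(\xi).
\end{equation}
These elements lie in $F_q$ and $F_{q+1}$ respectively, so we get a prealgebra $A'$ receiving a morphism from $A$. We compute
\[
d^2\xi = dz - d\zeta = \theta(\xi), \qquad d^2\zeta = \theta(z) - \theta(d\xi) = \theta(\zeta).
\]
Hence $A'$ is an algebra by Lemma \ref{lem: generators}(a).

By Lemma \ref{lem: generators}(b), a morphism from $A'$ to an algebra $B$ consists of a morphism $g : A \to B$ and elements $\xi' \in F_qB$ and $\zeta' \in F_{q+1}B$ satisfying \eqref{eq: cell}, with $g(z)$ in place of $z$. The first equation determines $\zeta'$. The second follows from the first, because $d^2 = \theta$ in $B$. So the data amount to $g$ and an element $\xi' \in F_qB$ with $g(z) - d\xi' \in F_{q+1}B$. This says that $A'$ is the pushout of $S_{q,n} \to C_{q,n}$ along $z$.

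In $\Gr A'$, the differential of $\xi$ is a finite sum of monomials in $X$, and that of $\zeta$ is a finite sum of monomials in $X \sqcup \{\xi\}$. Choosing first $h(\xi)$ and then $h(\zeta)$ large enough makes $A'$ triangular.

At a limit ordinal, take the union of the sets of generators. By Lemma \ref{lem: generators}, the result is an algebra and has the universal property of the colimit. It is triangular, since this is a condition on one generator at a time.
\end{proof}

\subsection{Comparison of homotopy categories}

Let $\alpha : \Oo \to \Oo'$ be a morphism of curved operads. Restriction of structure is a functor $\alpha_* : \Alg(\Oo') \to \Alg(\Oo)$. It has a left adjoint $\alpha^*$ by Lemma \ref{lem: presentable}: take the elements of $A$ as generators, with relations saying that they define a morphism of $\Oo$-algebras out of $A$.

\begin{thm}
\label{thm: base change}
The adjunction $(\alpha^*, \alpha_*)$ is a Quillen adjunction. If $\alpha$ is a graded quasi-isomorphism, it is a Quillen equivalence.
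\end{thm}

\begin{proof}
The functor $\alpha_*$ does not change the underlying gr-dg module, so it preserves and reflects fibrations and weak equivalences. This proves the first claim.

For the second, it suffices to show that the unit $A \to \alpha_*\alpha^*A$ is a weak equivalence for cofibrant $A$. Indeed, by two-out-of-three, a map $\alpha^*A \to B$ is then a weak equivalence exactly when its adjoint is one. Weak equivalences are closed under retracts, so by Proposition \ref{prop: cells} we may assume that $A = (\Oo\gen{X}, d)$ is triangular.

We first identify the unit. Let $u : \Oo\gen{X} \to \Oo'\gen{X}$ apply $\alpha$ to the coefficients, and define $d'$ on $\Oo'\gen{X}$ by $d'x = u(dx)$. Lemma \ref{lem: generators}(b) gives $d'u = ud$. Hence $d'^2x = u(\theta(x)) = \theta'(x)$, and $A' = (\Oo'\gen{X}, d')$ is an $\Oo'$-algebra. By Lemma \ref{lem: generators}(b) again, morphisms $A' \to B$ and morphisms $A \to \alpha_*B$ are both given by the assignments $x \mapsto g(x) \in F_{w(x)}B$ with $dg(x) = g(dx)$. So $A' = \alpha^*A$ and the unit is $u$.

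Now filter $\Gr A$ and $\Gr A'$ by the spans of the monomials of height at most $m$, for $m \geq 0$. In both complexes, the differential of a monomial is the sum of the term $(\partial\mu)(x_1, \dots, x_n)$ and of terms of smaller height. So these are filtrations by subcomplexes. On the $m$-th quotients, $\Gr u$ is the map
\[
\bigoplus_n \Gr\Oo(n) \otimes_{\sS_n} (V^{\otimes n})_m
\xrightarrow{\ \Gr\alpha \otimes 1\ }
\bigoplus_n \Gr\Oo'(n) \otimes_{\sS_n} (V^{\otimes n})_m ,
\]
where $(V^{\otimes n})_m$ is spanned by the words of height $m$ and has zero differential. This map is a quasi-isomorphism, because tensor products over $k$ and coinvariants are exact. By the five lemma, $\Gr u$ is a quasi-isomorphism on each stage of the filtration. The filtrations are exhaustive and homology commutes with directed unions, so $\Gr u$ is a quasi-isomorphism.
\end{proof}

\section{The associative case}
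\label{sec: associative}

In this section we construct the curved operads $\cAi$ and $\cAs$ and apply Theorem \ref{thm: base change}. All operads are non-symmetric, and we write $\mu \star \nu = \sum_i \mu \circ_i \nu$.

\subsection{Curved $\Ai$-algebras}

To avoid signs, we describe a structure on $A$ by operations on its suspension $M = sA$. This has no effect on weak equivalences or fibrations.

A \emph{curved $\Ai$-algebra} is then a complete module $M$ with filtered operations $b_n : M^{\otimes n} \to M$ of degree $-1$, for $n \geq 0$, such that $b_0 \in F_1M$ and
\begin{equation}
\label{eq: Stasheff}
\sum_{i+j = n+1} b_i \star b_j = 0 \qquad \text{for all } n \geq 0.
\end{equation}
It is a \emph{curved associative algebra} if $b_n = 0$ for $n \geq 3$. In that case, write
\[
b_0 = -s\omega, \qquad b_1(sa) = -s(da), \qquad b_2(sa, sa') = (-1)^{|a|}s(aa').
\]
Then \eqref{eq: Stasheff} says that $A$ is associative, $d$ is a derivation, $d\omega = 0$ and $d^2 = [\omega, -]$.

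\subsection{The two curved operads}

Let $\cAi$ be the free operad on generators $b_n$ of arity $n$ and degree $-1$, for $n \neq 1$, completed for the filtration by the number of occurrences of $b_0$. Put $b = \sum_{n \neq 1} b_n$. We define an element $\theta$ of arity $1$ and a continuous derivation $\partial$ by the equation
\begin{equation}
\label{eq: MC}
\theta + \partial b + b \star b = 0,
\end{equation}
read one arity at a time. Its component of arity $1$ gives $\theta = -b_2 \star b_0$, which lies in $F_1$. The other components give $\partial b_n$. In particular $\partial b_0 = 0$, and $\partial$ is filtered.

\begin{lemma}
The triple $(\cAi, \partial, \theta)$ is a curved operad, and its algebras are the curved $\Ai$-algebras.
\end{lemma}

\begin{proof}
We have $(b \star b) \star b = b \star (b \star b)$. Indeed, the difference consists of the terms in which two generators are grafted on distinct inputs of a third, and these cancel in pairs because the generators are odd. Applying $\partial$ to \eqref{eq: MC} therefore gives
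\[
\partial\theta + \partial^2 b = -(\partial b) \star b + b \star \partial b = (\theta + b \star b) \star b - b \star (\theta + b \star b) = [\theta, b].
\]
In arity $1$ this reads $\partial\theta = 0$. In arity $n \neq 1$ it reads $\partial^2 b_n = [\theta, b_n]$. Thus the continuous derivations $\partial^2$ and $[\theta, -]$ agree.

An algebra over $\cAi$ is a complete module with a map $d$ and operations $b_n$ for $n \neq 1$, with $b_0 \in F_1$, such that $\theta$ acts as $d^2$ and $\partial b_n$ acts as $d \star b_n + b_n \star d$. By \eqref{eq: MC}, these conditions say that $(d + b) \star (d + b) = 0$. This is \eqref{eq: Stasheff} with $b_1 = d$.
\end{proof}

Let $\cAs$ be the operad generated by $b_0$ and $b_2$ with the relation $b_2 \star b_2 = 0$, filtered and completed in the same way. Let
\[
f : \cAi \to \cAs
\]
be the surjection which fixes $b_0$ and $b_2$ and kills the other generators. The only terms of $b \star b$ that involve no $b_n$ with $n \geq 3$ are $b_2 \star b_0$ and $b_2 \star b_2$, so $f\partial = 0$. It follows that $[f(\theta), f(-)] = f\partial^2 = 0$. Hence $(\cAs, 0, f(\theta))$ is a curved operad and $f$ is a morphism of curved operads. The algebras over $\cAs$ are the curved associative algebras, and $f_*$ is their inclusion into curved $\Ai$-algebras.

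\subsection{The resolution}

Omitting $b_0$ from the construction gives the ordinary dg operads $\Ai$ and $\As$, in the suspended convention. The space $\As(n)$ has dimension $1$ for $n \geq 1$, and both operads vanish in arity $0$.

\begin{lemma}
\label{lem: classical}
The map $\Ai(n) \to \As(n)$ is a quasi-isomorphism for all $n$.
\end{lemma}

\begin{proof}
We use induction on $n$, the cases $n \leq 1$ being trivial. Let $P$ be either operad. Then $\bigoplus_m P(m)$ is an $\Ai$-algebra, with $b_1 = \partial$ and with $b_j$ acting by composition. The part of its bar complex with $n$ leaves is
\[
B_P = \bigoplus_{r \geq 1}\ \bigoplus_{n_1 + \dots + n_r = n} P(n_1) \otimes \dots \otimes P(n_r),
\]
with differential $\sum 1^{\otimes i} \otimes b_j \otimes 1^{\otimes l}$. The summand $r = 1$ is a subcomplex $P(n)$.

For $n \geq 2$, the complex $B_P$ is the cone of an isomorphism, hence acyclic. If $P = \Ai$, the differential followed by projection maps the summands with $r \geq 2$ bijectively onto the subcomplex $P(n)$, by grafting $r$ trees on a root $b_r$. If $P = \As$, it maps the summands with $n_1 = 1$ bijectively onto the subcomplex where $n_1 \geq 2$, by multiplying the first two factors.

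The quotient $B_P/P(n)$ involves only arities less than $n$. Filtering it by $r$, the induction hypothesis and the K\"unneth formula show that $B_{\Ai}/\Ai(n) \to B_{\As}/\As(n)$ is a quasi-isomorphism. We conclude by the five lemma.
\end{proof}

\begin{prop}
\label{prop: resolution}
The morphism $f : \cAi \to \cAs$ is a graded quasi-isomorphism.
\end{prop}

\begin{proof}
The terms of $\partial b_n$ that contain $b_0$ raise the filtration, so they vanish in the associated graded. Thus $\Gr\cAi$ and $\Gr\cAs$ are obtained from $\Ai$ and $\As$ by freely adjoining a cycle $b_0$ of arity $0$. An element of arity $n$ and filtration degree $p$ is a sum of operations of arity $n+p$ with $b_0$ inserted in $p$ of their inputs. In this arity and filtration degree, $\Gr f$ is therefore, up to a shift, the direct sum of $\binom{n+p}{p}$ copies of $\Ai(n+p) \to \As(n+p)$. Lemma \ref{lem: classical} applies.
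\end{proof}

\subsection{Homotopy categories}

\begin{thm}
\label{thm: main}
Over any field, the adjunction
\[
f^* : \Alg(\cAi) \rightleftarrows \Alg(\cAs) : f_*
\]
is a Quillen equivalence. In particular, its derived functors are equivalences between the homotopy categories of curved $\Ai$-algebras and of curved associative algebras.
\end{thm}

\begin{proof}
Combine Proposition \ref{prop: resolution} with Theorem \ref{thm: base change}.
\end{proof}

\begin{remark}
\label{rem: cobar}
In \cite{BMDC}, the operad $\cAi$ is introduced as the cobar construction of a Koszul dual cooperad $\cAsa$. The proof above does not use this description, but the two operads can be matched directly.

In our convention, the complete tree cooperad $\Cc$ on $sb_0$ and $sb_2$ lies in degree $0$. The space $\Cc(n)$ consists of all formal sums of planar trees with $n$ leaves and with vertices of arity $0$ or $2$. So $\Cc$ is the aritywise dual of the free operad on a constant $e$ and a binary operation $\mu$.

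The cooperad $\cAsa$ is the kernel of the map which extracts a subtree with zero or two vertices and reduces it modulo $s^2(b_2 \star b_2)$ and $1 + s^2\theta$. Up to sign, these two elements are the sums of all such subtrees of arity $3$ and of arity $1$. Hence $\cAsa$ is the annihilator of the ideal generated by
\[
\mu \circ_1 \mu - \mu \circ_2 \mu, \qquad \mu \circ_1 e - 1, \qquad \mu \circ_2 e - 1 .
\]
In other words, it is dual to the operad of unital associative algebras. So $\cAsa(n)$ is spanned by the sum $c_n$ of all trees with $n$ leaves, and the infinitesimal decomposition of $c_n$ is $\sum_{i+j = n+1} c_i \star c_j$. The element $c_1$ is the gr-coaugmentation. With $b_n = s^{-1}c_n$ for $n \neq 1$, the predifferential and the curvature of the cobar construction are given by \eqref{eq: MC}. The Koszul morphism becomes $f$, up to the sign of the generators.
\end{remark}

\appendix

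\section{Completeness as a limit axiom}
\label{app: limit}

In this appendix we prove Lemma \ref{lem: presentable}. We use the following result \cite[Theorems 1.39 and 5.30]{AR}.

\begin{thm}
\label{thm: limit theory}
Consider a many-sorted signature of finitary operations and relations, and a set of axioms of the form
\[
\forall x\ \big(\varphi(x) \Rightarrow \exists!\, y\ \psi(x, y)\big).
\]
Here $x$ and $y$ are countable, possibly empty, families of variables, and $\varphi$ and $\psi$ are countable conjunctions of atomic formulas. Then the models of these axioms form a locally $\aleph_1$-presentable category, which is reflective in the category of all structures for the signature.
\end{thm}

\begin{proof}[Proof of Lemma \ref{lem: presentable}]
Take one sort for each degree. Take operation symbols for the linear structure, for $d$ and for the homogeneous elements of $\Oo$, and take unary relation symbols $F_q$. Apart from completeness, the axioms of an $\Oo$-algebra are implications between atomic formulas, which is the case of empty $y$. Completeness is the axiom
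\[
\forall (x_q)_{q \in \nN}\ \Big( \bigwedge_q\, (x_{q+1} - x_q \in F_q) \ \Rightarrow\ \exists!\, y\ \bigwedge_q\, (y - x_q \in F_q) \Big)
\]
in each degree. So Theorem \ref{thm: limit theory} applies, and limits are computed on underlying structures.

Generators and relations define a structure: take the terms modulo the congruence generated by the given equations, with the smallest relations $F_q$ containing the prescribed elements. Its reflection into $\Alg(\Oo)$ has the required universal property.
\end{proof}

The same proof applies to curved operads. One takes a sort for each arity and degree, and symbols for the compositions, the unit, the symmetric group actions, $\partial$ and $\theta$.

\end{document}
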